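\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\bX}{\mathbf X}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\std}{\stackrel{d}{\to}}
\newcommand{\stp}{\stackrel{\P}{\to}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\Tr}{T^{\wh Z}_{n,\mu}(h)}

\begin{document}
\title[Sharp limit theory for distance correlation]{Sharp Limit Theory for the Distance Correlation of Time Series and Autoregressive Residuals}
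\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis, Matsui, Mikosch and Wan proved limit theorems for the empirical distance covariance of a strongly mixing sequence and of the residuals of an autoregression. Their theorem on residuals, like its later extension to other models, requires a weight measure with a finite second moment and so excludes the standard distance covariance. We replace this requirement by necessary and sufficient conditions, for noise with finite or infinite variance. For the standard weight and finite variance, the residual statistic has the predicted limit if and only if the noise has a square integrable density. Otherwise it diverges at the exact order $\sqrt n\,\P(|Z-Z'|\le n^{-1/2})$, and under regular variation we find its limit after rescaling. We also prove the theorem for mixing sequences under a quantile condition, which we show to be optimal under independence for every polynomial mixing rate.
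\end{abstract}
\keywords{Auto-distance correlation function, AR process, residuals, heavy tails, strong mixing, martingale inequalities}
\subjclass[2020]{Primary 62M10; Secondary 60E10, 60F05, 62G20}
\maketitle

\section{Introduction}

A fitted time series model is commonly judged by whether its residuals look independent. Autocorrelations detect only linear departures from independence, whereas the \emph{distance covariance}
\[
T(X,Y;\mu)=\int_{\R^{p+q}}|\varphi_{X,Y}(s,t)-\varphi_X(s)\varphi_Y(t)|^2\,\mu(ds,dt)
\]
detects all of them if $\mu$ has full support. Here $\varphi$ denotes a characteristic function. The usual weights, due to Feuerverger \cite{F} and Sz\'ekely, Rizzo and Bakirov \cite{SRB}, are
\begin{equation}\label{sz}
\mu(ds,dt)=c_pc_q\,|s|^{-\gamma-p}|t|^{-\gamma-q}\,ds\,dt,\qquad 0<\gamma<2 .
\end{equation}
They make the distance correlation scale invariant. We call the case $\gamma=1$ the \emph{standard weight}.

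Zhou \cite{Z} introduced the lagged version for stationary sequences. Davis, Matsui, Mikosch and Wan \cite{DMMW} proved two weak limit theorems for it. The first (their Theorem 3.2; we follow the numbering of the first arXiv version) concerns strongly mixing sequences. Kroll \cite{K} later treated absolutely regular sequences in metric spaces. Diz-Castro, Febrero-Bande and Gonz\'alez-Manteiga \cite{DFG} treated near epoch dependent functionals of absolutely regular sequences, using a Hilbert space central limit theorem with $2+\delta$ moments.

The second theorem of \cite{DMMW} (their Theorem 4.1) concerns the residuals of an AR($p$) process. It confirms the observation of R\'emillard \cite{Re} that estimation changes the limit when the noise has finite variance, and it finds no change when the noise is heavy-tailed. For $\mu=\mu_1\times\mu_1$ it requires
\begin{equation}\label{old}
\int_\R s^2\,\mu_1(ds)<\infty ,
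\end{equation}
which fails for every weight \eqref{sz}. It is noted in \cite{DMMW} that for the standard weight the candidate limit is infinite for certain noise densities outside $L^2$. Whether the theorem holds when the candidate is finite was left undecided. Wan and Davis \cite{WD} extended the theorem to ARMA, GARCH and other models, keeping \eqref{old}. Li, Xu and Zhou \cite{LXZ} develop kernel-based residual diagnostics. For regression with iid data, the standard weight has been applied to residuals by Xu and He \cite{XH} and by Hu, Li and Tan \cite{HLT}. The latter assume an error density with a H\"older continuous derivative, and the integral of the squared density appears in their limit.

In this paper we determine when the residual theorem holds. The answer depends on the measure $\nu(dt)=|\varphi_Z(t)|^2\mu_1(dt)$, where $Z$ is the noise. For finite variance noise the theorem holds if and only if $\nu$ has a finite second moment. For heavy-tailed noise and an estimator with rate $r_n$, estimation leaves the limit unchanged if and only if $n\,\nu(|t|>r_n)\to0$. When these conditions fail we obtain new rates and limit laws. On the tails of $\mu_1$ we assume only a logarithmic moment, and we show that no smaller power of the logarithm suffices for the class of estimators considered. We also sharpen the mixing theorem. Its new form follows quickly from a central limit theorem of Merlev\`ede, Peligrad and Utev \cite{MPU}; our main contribution there is a matching converse.

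Section~\ref{s2} fixes notation. Section~\ref{s3} deals with mixing sequences, and Section~\ref{s4} contains the main results, on residuals. The proofs are in Appendices~\ref{aA}--\ref{aC}.

\section{Distance covariance and weight measures}\label{s2}

We write $\|\cdot\|_\mu$ and $\langle\cdot,\cdot\rangle_\mu$ for the norm and inner product of the complex space $L^2(\mu)$, and $c$ for positive constants that may vary. A bar over a sequence denotes its average over $j=1,\dots,n$. Covariances are taken without complex conjugation, and $\cov_n(a_j,b_j)=\ov{ab}-\ov a\,\ov b$. Put
\[
C(s,t)=\cov\big(e^{i\langle s,X_0\rangle},e^{i\langle t,Y_0\rangle}\big),\qquad
C_n(s,t)=\cov_n\big(e^{i\langle s,X_j\rangle},e^{i\langle t,Y_j\rangle}\big).
\]
Then $T=\|C\|_\mu^2$, and its empirical version is $T_n=\|C_n\|^2_\mu$. Both $C$ and $C_n$ vanish if $s=0$ or $t=0$, so we assume that $\mu$ does not charge these sets.

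Let $\tilde\mu_1(x)=\int(1-\cos\langle s,x\rangle)\,\mu_1(ds)$, so that $\|e^{i\langle\cdot,x\rangle}-1\|^2_{\mu_1}=2\tilde\mu_1(x)$. The constants in \eqref{sz} are chosen so that $\tilde\mu_1(x)=|x|^\gamma$. For $\kappa\in[0,2]$ let $\rho_\kappa(s)=1\wedge|s|^\kappa$. We often use the bound
\begin{equation}\label{el}
|e^{i\langle s,x\rangle}-1|\le 2\,\rho_\kappa(s)^{1/2}\,w^{\kappa/2},\qquad w\ge1\vee|x| .
\end{equation}
Finally, $Q_\Lambda(u)=\inf\{x:\P(\Lambda>x)\le u\}$ is the upper quantile function of $\Lambda\ge0$.

\section{The empirical distance covariance of a strongly mixing sequence}\label{s3}

Let $((X_t,Y_t))$ be strictly stationary in $\R^{p+q}$ with strong mixing coefficients $(\alpha_h)$, and put $\alpha_0=1$. We consider two kinds of weights:
\begin{itemize}
\item[(a)] $\mu=\mu_1\times\mu_2$ with $\int\rho_2\,d\mu_i<\infty$. Put $\Lambda^2=(1+\tilde\mu_1(X_0))(1+\tilde\mu_2(Y_0))$.
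\item[(b)] $\int\rho_\kappa(s)\rho_\kappa(t)\,\mu(ds,dt)<\infty$ for some $\kappa\in[0,2]$. Put $\Lambda^2=(1+|X_0|)^\kappa(1+|Y_0|)^\kappa$.
\end{itemize}

\begin{theorem}\label{tmix}
In either case, assume that
\begin{equation}\label{dmr}
\sum_{h\ge0}\int_0^{\alpha_h}Q_\Lambda^2(u)\,du<\infty .
\end{equation}
Then $\sqrt n(C_n-C)\std G$ in $L^2(\mu)$, where $G$ is centered Gaussian with the long-run covariance of the sequence $(e^{i\langle s,X_j\rangle}-\varphi_X(s))(e^{i\langle t,Y_j\rangle}-\varphi_Y(t))$. In particular:
\begin{enumerate}
\item if $X_0$ and $Y_0$ are independent, then $nT_n\std\|G\|_\mu^2$;
\item in general, $\sqrt n(T_n-T)\std2\operatorname{Re}\langle G,C\rangle_\mu$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{dmr} is that of Doukhan, Massart and Rio \cite{DMR}. By H\"older's inequality it holds if $\sum\alpha_h^{1/r}<\infty$ and $\E\Lambda^u<\infty$ for $u=2r/(r-1)$. Hence Theorem~\ref{tmix} contains \cite[Theorem 3.2]{DMMW}: in the notation used there, take $\kappa=\alpha'(1+\epsilon)/u$ in (b). For the standard weight that theorem needs $r>3$, while here $\alpha_h=O(h^{-a})$ is allowed for any $a>1$. Under geometric mixing, part (1) needs only $\E|X_0|\log^+|X_0|+\E|Y_0|\log^+|Y_0|<\infty$. For a finite weight, $\sum\alpha_h<\infty$ suffices, with no moment condition.
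\end{remark}

The next result shows that part (1) is optimal for each polynomial rate and each given pair of marginal laws, one of which is symmetric.

\begin{proposition}\label{popt}
Let $\mu$ be given by \eqref{sz} and let $a>0$. Let $X,Y$ be independent and nondegenerate, with $X$ symmetric and $\E|X|^\gamma+\E|Y|^\gamma<\infty$. Put $\Lambda^2=(1+|X|^\gamma)(1+|Y|^\gamma)$. The following are equivalent:
\begin{enumerate}
\item $\int_0^1u^{-1/a}Q_\Lambda^2(u)\,du<\infty$;
\item $(nT_n)$ is tight for every strictly stationary sequence with $(X_0,Y_0)\stackrel d=(X,Y)$ and $\alpha_h=O(h^{-a})$.
\end{enumerate}
\end{proposition}

Both results are proved in Appendix~\ref{aA}.

\section{Auto-distance covariance of AR($p$) residuals}\label{s4}

\subsection{Setting}
Consider the causal autoregression
\[
X_t=\phi^T\bX_{t-1}+Z_t=\sum_{j\ge0}\psi_jZ_{t-j},\qquad \bX_t=(X_t,\dots,X_{t-p+1})^T,
\]
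with nondegenerate iid noise whose characteristic function is $\varphi$. Fix a lag $h\ge1$ and put $\Psi_h=(\psi_{h-1},\dots,\psi_{h-p})^T$, where $\psi_j=0$ for $j<0$. If $\Psi_h=0$, the recursion for $(\psi_j)$ makes $\sum\psi_jz^j$ a polynomial. Thus $\Psi_h\ne0$ unless $\phi=0$ and $h>p$.

We index the sample as $X_{1-p},\dots,X_{n+h}$. An estimator $\wh\phi$ gives residuals $\wh Z_t=X_t-\wh\phi^T\bX_{t-1}$. Let
\[
C_n^{\wh Z}(s,t)=\cov_n\big(e^{is\wh Z_j},e^{it\wh Z_{j+h}}\big),\qquad \Tr=\|C_n^{\wh Z}\|^2_\mu,\qquad R^{\wh Z}_{n,\mu}(h)=\frac{\Tr}{T^{\wh Z}_{n,\mu}(0)},
\]
and define $C_n^Z$ in the same way from the noise. Here $\mu=\mu_1\times\mu_1$, where $\mu_1$ is symmetric with support $\R$. (Symmetry is used only in Theorem~\ref{trate}(1), and the support only for lower bounds.) Throughout we assume that, for some $\kappa\in(0,2]$, $b\in[\kappa/2,1]$ and $r_n\to\infty$,
\begin{gather}
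\int_\R(1\wedge|s|^\kappa)\log(e+|s|)\,\mu_1(ds)<\infty,\label{A1}\\
\E|Z|^{b+\kappa/2}<\infty,\qquad r_n(\wh\phi-\phi)=O_\P(1),\qquad n=O(r_n^{2b}).\label{A2}
\end{gather}
The weight \eqref{sz} satisfies \eqref{A1} for every $\kappa>\gamma$. Theorem~\ref{tmix}, applied to the $h$-dependent sequence $((Z_t,Z_{t+h}))$, gives $\sqrt nC_n^Z\std G_h$ in $L^2(\mu)$. We distinguish two regimes.

\smallskip
\noindent\textbf{Regime I.} \emph{Here $r_n=\sqrt n$, $b=1$, $\E Z=0$, and $\sqrt n(C_n^Z,\wh\phi-\phi)\std(G_h,\bQ)$ in $L^2(\mu)\times\R^p$.}

For least squares and finite variance noise this holds with $\kappa=2$ and a nondegenerate normal vector $\bQ$. Indeed, both components are tight. By the proof of Theorem~\ref{tmix} and the normal equations, both are up to $o_\P(1)$ normalized sums of stationary ergodic square integrable martingale differences. So the martingale central limit theorem applies, as in \cite[Lemma B.1]{DMMW}.

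\smallskip
\noindent\textbf{Regime II.} \emph{Here $(r_n)$ is increasing and regularly varying with index $1/\beta$, where $0<\beta<2b$.}

This covers least squares for noise in the domain of attraction of a stable law with index $\beta_0\in(0,2)$, centered as in \cite{DMMW}, whenever \eqref{A1} holds for some $\kappa<\beta_0$. By Hannan and Kanter \cite{HK} we may take $r_n=n^{1/\beta}$, with $\beta<2b$ both slightly larger than $\beta_0$. If $Z$ is symmetric and $\P(|Z|>x)\sim cx^{-\beta}$, the results of Davis and Resnick \cite{DR} give the exact rate $r_n=(n/\log n)^{1/\beta}$ and
\[
r_n(\wh\phi-\phi)\std\bQ=S_0^{-1}\Big(\sum_{k\ge1}\Psi_k\Psi_k^T\Big)^{-1}\sum_{k\ge1}\Psi_kS_k ,
\]
with independent nondegenerate stable variables $S_k$. In both least squares settings, $\Psi_h^T\bQ\neq0$ a.s.\ when $\Psi_h\ne0$.

\subsection{Asymptotic results}
Define
\[
\nu(dt)=|\varphi(t)|^2\mu_1(dt),\qquad \bar\nu(x)=\nu(\{|t|>x\}),\qquad J(x)=\int_{|t|\le x}t^2\,\nu(dt).
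\]

\begin{theorem}\label{tI}
Consider Regime I.
\begin{enumerate}
\item If $J(\infty)<\infty$, then with $\xi_h(s,t)=-t\varphi(t)\varphi'(s)\Psi_h^T\bQ$,
\begin{equation}\label{limI}
n\Tr\std\|G_h+\xi_h\|_\mu^2,\qquad nR^{\wh Z}_{n,\mu}(h)\std\frac{\|G_h+\xi_h\|^2_\mu}{T(Z,Z;\mu)} .
\end{equation}
\item If $J(\infty)=\infty$ and $\Psi_h^T\bQ\ne0$ a.s., then $n\Tr\stp\infty$.
\end{enumerate}
\end{theorem}

The field $\xi_h$ is the one derived in \cite{DMMW}, where it is also observed that $J(\infty)<\infty$ is needed for $\|\xi_h\|_\mu$ to be finite. The new point is that this condition is sufficient.

\begin{theorem}\label{tII}
Consider Regime II.
\begin{enumerate}
\item If $n\bar\nu(r_n)\to0$, then
\begin{equation}\label{limII}
n\Tr\std\|G_h\|_\mu^2,\qquad nR^{\wh Z}_{n,\mu}(h)\std\frac{\|G_h\|^2_\mu}{T(Z,Z;\mu)} .
\end{equation}
\item Conversely, let $r_n(\wh\phi-\phi)\std\bQ$ with $\P(\Psi_h^T\bQ\ne0)>0$. Then the first relation in \eqref{limII} implies $n\bar\nu(r_n)\to0$.
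\end{enumerate}
\end{theorem}

Condition \eqref{old} implies the condition in part (1) of each theorem. To describe the divergent case, put
\[
\Gamma(s,v)=\cov\big(e^{isZ_0},e^{iv^T\bX_{h-1}}\big),\qquad
H_\eta(x)=\frac\eta2\int_\R\|\Gamma(\cdot,ux)\|_{\mu_1}^2\,|u|^{-1-\eta}\,du .
\]
Thus $H_\eta(x)$ is a distance covariance between $Z_0$ and $x^T\bX_{h-1}$, with exponent $\eta$ in the second variable. It is positive when $\Psi_h^Tx\neq0$; see Lemma~\ref{lG}.

\begin{theorem}\label{trate}
Suppose that $r_n(\wh\phi-\phi)\std\bQ$.
\begin{enumerate}
\item In either regime, let $\bar\nu$ be regularly varying with index $-\eta$, $0<\eta<2b$, and let $n\bar\nu(r_n)\to\infty$. Then $\Tr/\bar\nu(r_n)\std H_\eta(\bQ)$.
\item In Regime I, let $J$ be slowly varying and unbounded. Then
\[
n\Tr/J(\sqrt n)\std\|\varphi'\|^2_{\mu_1}(\Psi_h^T\bQ)^2 .
\]
\end{enumerate}
\end{theorem}

\subsection{The standard weight}
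For $\mu_1(ds)=ds/(\pi s^2)$ the conditions can be read off from the concentration of the noise. Let $Z'$ be an independent copy of $Z$, and put
\[
\lambda_n=\frac n{r_n}\,\P\big(|Z-Z'|\le1/r_n\big).
\]

\begin{corollary}\label{cstd}
Let $\mu$ be the standard weight.
\begin{enumerate}
\item Let $Z$ have mean zero and finite variance, let $\wh\phi$ be the least squares estimator, and let $\Psi_h\ne0$. Then \eqref{limI} holds if and only if $Z$ has a square integrable density. Otherwise $\lambda_n=\sqrt n\,\P(|Z-Z'|\le n^{-1/2})\to\infty$, and both $n\Tr/\lambda_n$ and its reciprocal are $O_\P(1)$.
\item In Regime II, $n\bar\nu(r_n)\to0$ if and only if $\lambda_n\to0$. In particular, \eqref{limII} holds if $Z$ has a square integrable density.
\end{enumerate}
\end{corollary}

Theorems~\ref{tI}--\ref{trate} and the corollary are proved in Appendix~\ref{aB}. The two examples below use least squares, the standard weight and $\Psi_h\ne0$.

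\begin{example}
Let $Z$ have the symmetric gamma law with shape $\delta$. For $\delta>1/2$, \eqref{limI} holds. For $\delta\le1/2$ we have $\varphi(t)\sim c|t|^{-\delta}$, hence $\bar\nu(x)\sim cx^{-1-2\delta}$. If $\delta=1/2$, then $n\Tr/\log n$ converges in law to a multiple of $\chi_1^2$. If $\delta<1/2$, then $n^{\delta+1/2}\Tr$ has a positive limit in law. This explains the large quantiles in the simulation of \cite{DMMW} with $\delta=0.2$: there $n\Tr$ grows like $n^{0.3}$.
\end{example}

\begin{example}
Suppose that $Z$ has an atom, and put $w=\sum_z\P(Z=z)^2$. By Wiener's theorem $|\varphi|^2$ has mean value $w$, so $\bar\nu(x)\sim2w/(\pi x)$. Theorem~\ref{trate} gives
\[
r_n\Tr\std w\,T(Z_0,x^T\bX_{h-1};\mu)\big|_{x=\bQ}.
\]
Here $r_n=\sqrt n$ for finite variance, and $r_n=(n/\log n)^{1/\beta}$ for symmetric noise with $\P(|Z|>x)\sim cx^{-\beta}$, $1<\beta<2$. So for the standard weight, heavy tails alone do not make the estimation effect negligible.
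\end{example}

\subsection{The logarithmic moment}
For $\kappa=2$, condition \eqref{A1} without the logarithm is the L\'evy measure condition, under which the statistic is finite. The logarithm cannot be weakened to a smaller power.

\begin{proposition}\label{plog}
Let $p=h=1$, $\phi=0$ and $Z\sim N(0,1)$. There is a finite symmetric measure $\mu_1$ with support $\R$, $J(\infty)<\infty$ and $\int\log^a(e+|s|)\,\mu_1(ds)<\infty$ for all $a<1$, and there is an estimator within $1/n$ of the least squares estimator, for which $(n\Tr)$ is not tight.
\end{proposition}

The proof is in Appendix~\ref{aC}.

\begin{remark}
We do not know whether the logarithm can be dropped for the least squares estimator itself. We do not treat the boundary case in which $\gamma$ in \eqref{sz} equals the tail index of the noise, nor the ARMA and GARCH models of \cite{WD}. No optimality is claimed for part (2) of Theorem~\ref{tmix}.
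\end{remark}

\appendix
\section{Proofs for Section~\ref{s3}}\label{aA}

We use two known results. Let $(\zeta_j)$ be centered and strictly stationary in a separable Hilbert space, with mixing coefficients at most $\alpha_h$, and suppose that $I=\sum_h\int_0^{\alpha_h}Q^2_{\|\zeta_0\|}(u)\,du<\infty$. Then $\sqrt n\,\ov\zeta$ converges weakly to a centered Gaussian element with the long-run covariance of $(\zeta_j)$; see \cite{MPU} and \cite{DM}. For scalar $\zeta_j$, Rio's covariance inequality \cite{Rio} gives $n\E|\ov\zeta|^2\le cI$.

\begin{proof}[Proof of Theorem~\ref{tmix}]
Put $U_j=e^{i\langle s,X_j\rangle}-\varphi_X(s)$ and $V_j=e^{i\langle t,Y_j\rangle}-\varphi_Y(t)$. Then
\[
C_n-C=(\ov{UV}-C)-\ov U\,\ov V .
\]
In both cases $\|U_0V_0-C\|_\mu\le c\Lambda$; in case (b) use \eqref{el}. Hence $\sqrt n(\ov{UV}-C)\std G$, and it remains to show that $\sqrt n\|\ov U\,\ov V\|_\mu\stp0$.

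In case (a), $\|U_0\|_{\mu_1}$ and $\|V_0\|_{\mu_2}$ are at most $c\Lambda$. The central limit theorem gives $\|\ov U\,\ov V\|_\mu=\|\ov U\|_{\mu_1}\|\ov V\|_{\mu_2}=O_\P(1/n)$.

In case (b), \eqref{el} and Rio's inequality give $n\E|\ov U(s)|^2\le c\rho_\kappa(s)$. Also $|\ov V(t)|^2\le M_n\rho_\kappa(t)$, where $M_n=O_\P(1)$ does not depend on $t$. The set $K_\delta=\{\delta\le|s|,|t|\le1/\delta\}$ has finite measure, and $\ov V\to0$ uniformly on it a.s.\ by the ergodic theorem. So the integral of $n|\ov U\,\ov V|^2$ over $K_\delta$ is $o_\P(1)$. The integral over $K_\delta^c$ is at most $M_n$ times a variable with mean at most $c\int_{K_\delta^c}\rho_\kappa(s)\rho_\kappa(t)\,d\mu$, which tends to $0$ with $\delta$.

Statements (1) and (2) follow from $T_n-T=2\operatorname{Re}\langle C_n-C,C\rangle_\mu+\|C_n-C\|_\mu^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{popt}]
If $\alpha_h=O(h^{-a})$, then $\#\{h:\alpha_h>u\}\le cu^{-1/a}$. So (1) implies \eqref{dmr}, and hence (2).

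Suppose that (1) fails, and put $L=|X|^\gamma(1+|Y|^\gamma)$. Then
\begin{equation}\label{QL}
\int_0^1u^{-1/a}Q_L(u)\,du=\infty .
\end{equation}
Indeed, independence gives $Q_{1+|Y|^\gamma}(u)\le cQ_L(c'u)$ for some $c'\in(0,1]$. So finiteness in \eqref{QL} would pass to $1+|Y|^\gamma$, and then to $\Lambda^2=L+1+|Y|^\gamma$.

We use a marked version of the Markov chain in \cite{DMR}. From $L$ and an independent randomization, construct a uniform variable $\upsilon$ with $L=Q_L(\upsilon)$ a.s. The law $\pi$ of $(\upsilon,X,Y)$ is invariant under $X\mapsto-X$. Put $g=\upsilon^{1/a}$ and $\pi'=g\pi/\pi(g)$. At each step the chain draws a fresh state from $\pi'$ with probability $g$, and otherwise stays where it is. We start it from $\pi$.

\emph{Mixing rate.} The transition operator $Pf=(1-g)f+g\,\pi'(f)$ is self-adjoint on $L^2(\pi)$, with $0\le P\le I$. Moreover $\langle f,f-Pf\rangle=\int g\,(f-\pi'(f))^2d\pi$. If $f$ is centered with oscillation at most $1$, then for $\epsilon>0$,
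\[
\|f\|^2\le\int(f-\pi'(f))^2d\pi\le\epsilon^{-1}\langle f,f-Pf\rangle+\pi(g<\epsilon)\le\epsilon^{-1}\big(\|f\|^2-\|Pf\|^2\big)+\epsilon^a .
\]
Apply this to $P^kf$, with $v_k=\|P^kf\|^2$ and $\epsilon^a=v_k/2$. We get $v_k-v_{k+1}\ge(v_k/2)^{1+1/a}$, hence $v_k\le ck^{-a}$. By the Markov property and self-adjointness, $\alpha_{2k}\le\sup|\langle P^kf_1,P^kf_2\rangle|\le ck^{-a}$, where $f_1,f_2$ range over such functions.

\emph{Lack of tightness.} The fresh draws cut the path into independent blocks, with lengths $\tau_k$ and values $(X^{(k)},Y^{(k)},L^{(k)})$. Apart from the initial one, the blocks are iid, and given its state, $\tau_k$ is geometric with mean $1/g$. Thus $\E\tau_k=1/\pi(g)<\infty$, while $\E[\tau_k^2L^{(k)}]\ge\pi(L/g)/\pi(g)=\infty$ by \eqref{QL}. Let $\tau_{k,n}$ be the number of times $1,\dots,n$ in block $k$. The law of large numbers gives $n^{-1}\sum_k\tau_{k,n}^2L^{(k)}\to\infty$ a.s.

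The part of $C_n$ that is odd in $s$ has norm at most $\|C_n\|_\mu$. It equals $in^{-1}\sum_kx_k$, where
\[
x_k(s,t)=\tau_{k,n}\sin\langle s,X^{(k)}\rangle\,\big(e^{i\langle t,Y^{(k)}\rangle}-\varphi_Y(t)-\ov V(t)\big).
\]
We have $\|\sin\langle\cdot,x\rangle\|^2_{\mu_1}=|2x|^\gamma/2$. The function $y\mapsto\|e^{i\langle\cdot,y\rangle}-\varphi_Y\|^2_{\mu_2}$ is continuous, positive and asymptotic to $2|y|^\gamma$, so it is at least $c(1+|y|^\gamma)$. Since $\|\ov V\|_{\mu_2}\to0$ a.s., it follows that $n^{-1}\sum_k\|x_k\|_\mu^2\to\infty$ a.s.

Multiplying the $X^{(k)}$ by independent random signs $\epsilon_k$ preserves the law of the sequence and turns $x_k$ into $\epsilon_kx_k$. Conditionally on $(x_k)$ we have $\E\|\sum\epsilon_kx_k\|^4\le3(\sum\|x_k\|^2)^2$. By the Paley--Zygmund inequality, $\|\sum\epsilon_kx_k\|^2\ge\frac12\sum\|x_k\|^2$ with probability at least $1/12$. Hence $\liminf_n\P(nT_n>x)\ge1/12$ for every $x$.
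\end{proof}

\section{Proofs of Theorems~\ref{tI}--\ref{trate} and Corollary~\ref{cstd}}\label{aB}

A Taylor expansion of the residuals, as in \cite{DMMW}, costs a factor $|t|$ and leads to \eqref{old}. Instead we split off a martingale, for which high frequencies cost only a logarithm. The remaining term carries the damping factor $\varphi(t)$.

Write $\theta_n=\phi-\wh\phi$, $\rho=\rho_\kappa$ and $W_j=1+|Z_j|+|\bX_{j-1}|+|\bX_{j+h-1}|$. Then $W_j$ is a function of $(Z_k)_{k<j+h}$, and $\E W_0^{b+\kappa/2}<\infty$, where $b+\kappa/2\ge\kappa$. By \eqref{A2} it suffices to work on the event $|\theta_n|\le K/r_n\le1$, for an arbitrary fixed $K$. Put
\[
A_j(\theta)=e^{is(Z_j+\theta^T\bX_{j-1})}-\varphi(s),\qquad B_j(\theta)=e^{it\theta^T\bX_{j+h-1}},\qquad V_j=e^{itZ_{j+h}}-\varphi(t).
\]
For $|\theta|\le1$, \eqref{el} gives
\begin{equation}\label{AV}
|A_j(\theta)|\le c\rho(s)^{1/2}W_j^{\kappa/2},\qquad |V_j|\le c\rho(t)^{1/2}(1+|Z_{j+h}|)^{\kappa/2}.
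\end{equation}
Let $d(x)^2=\int(1\wedge s^2x^2)\,\mu_1(ds)$. Then $d(0+)=0$ and $d(x)\le c(1\vee x)^{\kappa/2}$. By dominated convergence,
\begin{equation}\label{dd}
\sup_{|\theta|\le K/r_n}\|A_j(\theta)-A_j(0)\|_{\mu_1}\le2d(KW_j/r_n),\qquad \E\big[W_0^b\,d(KW_0/r_n)\big]\to0 .
\end{equation}
Since $b\ge\kappa/2$, \eqref{AV} and \eqref{dd} show that replacing the residuals by the noise changes the lag zero field by $o_\P(1)$ in $L^2(\mu)$. With the ergodic theorem this gives $T^{\wh Z}_{n,\mu}(0)\stp T(Z,Z;\mu)>0$. So we need only consider $\Tr$.

The first lemma is a chaining bound of Jain--Marcus type.

\begin{lemma}\label{lmax}
For $u\in\R^p$ with $|u|\le K$, let $(\Delta_j(u))$ be complex martingale differences with respect to one filtration. Suppose that $|\Delta_j(u)|\le F_j$ and $|\Delta_j(u)-\Delta_j(v)|\le LF_j|u-v|$, where $L\ge1$ is a constant. Then
\[
\E\sup_{|u|\le K}\Big|\sum_{j=1}^n\Delta_j(u)\Big|^2\le c(p,K)\log(e+L)\sum_{j=1}^n\E F_j^2 .
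\]
\end{lemma}

\begin{proof}
We may assume that the $\Delta_j$ are real. For $q\ge2$ the function $f=\|\cdot\|_q^2$ on $\R^m$ satisfies $f(x+y)\le f(x)+\nabla f(x)^Ty+(q-1)f(y)$; see \cite{DGVW}. Take $q=2+\log m$, so that $\|x\|_\infty\le\|x\|_q\le e\|x\|_\infty$. For martingale differences $\zeta_j\in\R^m$ we obtain Nemirovski's inequality
\[
\E\Big\|\sum_j\zeta_j\Big\|_\infty^2\le e^2(1+\log m)\sum_j\E\|\zeta_j\|^2_\infty .
\]
Choose nets $N_k$ of the ball, $k\ge0$, with mesh $2^{-k}/L$ and $1+\log|N_k|\le c(k+\log(e+L))$. Link each point of $N_k$ to a nearest point of $N_{k-1}$. Along such a link $\Delta_j$ changes by at most $2^{1-k}F_j$. Apply Nemirovski's inequality to $N_0$ and to the links of each level. By continuity in $u$ and Minkowski's inequality, the $L^2$ norm of the supremum is at most $c\sum_{k\ge0}2^{-k}(k+\log(e+L))^{1/2}(\sum_j\E F_j^2)^{1/2}$.
\end{proof}

Define
\[
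\Gamma_n(s,v)=\cov_n\big(A_j(\theta_n),e^{iv^T\bX_{j+h-1}}\big),\qquad D_n(s,t)=\varphi(t)\,\Gamma_n(s,t\theta_n).
\]
Then $\|D_n\|_\mu^2=\int\|\Gamma_n(\cdot,t\theta_n)\|^2_{\mu_1}\nu(dt)$.

\begin{lemma}\label{lexp}
Under \eqref{A1} and \eqref{A2}, $\sqrt n\,\|C_n^{\wh Z}-C_n^Z-D_n\|_\mu\stp0$.
\end{lemma}

\begin{proof}
Since $e^{it\wh Z_{j+h}}=B_j(\theta_n)V_j+\varphi(t)B_j(\theta_n)$, we have at $\theta=\theta_n$
\begin{equation}\label{dec}
C_n^{\wh Z}-C_n^Z-D_n=\ov{(A(\theta)B(\theta)-A(0))V}-\ov{A(\theta)}\;\ov{B(\theta)V}+\ov{A(0)}\;\ov V .
\end{equation}
We bound the right-hand side uniformly in $\theta=u/r_n$, $|u|\le K$.

Consider the first term. By \eqref{AV} and the independence of $W_j$ and $Z_{j+h}$, the indices with $W_j>r_n$ contribute to $\sqrt n$ times its norm a quantity with mean at most
\begin{equation}\label{big}
c\sqrt n\,\E\big[W_0^{\kappa/2}\1(W_0>r_n)\big]\le c\sqrt n\,r_n^{-b}\,\E\big[W_0^{b+\kappa/2}\1(W_0>r_n)\big]\to0 .
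\end{equation}
For the other indices, fix $(s,t)$ and put
\[
\Delta_j(u)=\1(W_j\le r_n)\big(A_j(u/r_n)B_j(u/r_n)-A_j(0)\big)V_j .
\]
These are martingale differences for the filtration $\sigma(Z_k:k\le j+h)$, because $V_j$ is centered and independent of the past, while the other factors are predictable. We have $\Delta_j(0)=0$ and
\[
|\Delta_j(u)-\Delta_j(v)|\le\big(|s|+|t|\,|A_j(v/r_n)|\big)\,|V_j|\,(1\wedge W_j/r_n)\,|u-v| .
\]
Since $|s|\le\rho(s)^{1/2}(1+|s|)$, Lemma~\ref{lmax} applies with $L=1+|s|+|t|$ and
\[
F_j=c\,\big(\rho(s)\rho(t)\big)^{1/2}W_j^{\kappa/2}(1+|Z_{j+h}|)^{\kappa/2}.
\]
Therefore
\[
e_n(s,t):=n\,\E\sup_u|\ov{\Delta(u)}|^2\le c\,\rho(s)\log(e+|s|)\,\rho(t)\log(e+|t|),
\]
and this bound is $\mu$-integrable by \eqref{A1}. The lemma also applies with $L=1$ and $F_j=c(s,t,K)(1\wedge W_j/r_n)$, so $e_n(s,t)\to0$ for each $(s,t)$. By dominated convergence $\int e_n\,d\mu\to0$. Thus the first term in \eqref{dec} is $o_\P(n^{-1/2})$ in $L^2(\mu)$.

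Next apply Lemma~\ref{lmax} to $\1(W_j\le r_n)B_j(u/r_n)V_j$, with $L=1+|t|$ and $F_j$ the bound for $|V_j|$ in \eqref{AV}. Together with \eqref{big} this gives $\sup_u\|\ov{B(u/r_n)V}\|_{\mu_1}=O_\P(n^{-1/2})$. By \eqref{dd} and the law of large numbers in $L^2(\mu_1)$, $\sup_u\|\ov{A(u/r_n)}\|_{\mu_1}\stp0$. The last two terms in \eqref{dec} are products of a function of $s$ and a function of $t$, so they too are $o_\P(n^{-1/2})$.
\end{proof}

\begin{lemma}\label{lG}
In the following, all norms are those of $L^2(\mu_1)$.
\begin{enumerate}
\item There is $M_n=O_\P(1)$ such that $\|\Gamma_n(\cdot,v)\|+\|\Gamma(\cdot,v)\|\le M_n(1\wedge|v|^b)$ for all $v$.
\item For every $S$, $\sup_{|v|\le S}\|\Gamma_n(\cdot,v)-\Gamma(\cdot,v)\|\stp0$.
\item The function $v\mapsto\|\Gamma(\cdot,v)\|$ is continuous. It is positive at all sufficiently small $v$ with $\Psi_h^Tv\ne0$.
\item In Regime I, $0<\|\varphi'\|<\infty$, and there is a function $\omega$ with $\omega(0+)=0$ such that
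\[
\sup_{0<|v|\le\delta}|v|^{-1}\|\Gamma_n(\cdot,v)-\varphi'\,\Psi_h^Tv\|\le\omega(\delta)+o_\P(1)\qquad\text{for each }\delta>0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) $\Gamma_n$ is the average of $(A_j(\theta_n)-\ov{A(\theta_n)})(e^{iv^T\bX_{j+h-1}}-1)$. The first factor has norm at most $c(W_j^{\kappa/2}+\ov{W^{\kappa/2}})$. By \eqref{el}, the second is at most $2(1\wedge|v|^b)W_j^b$ in modulus. Now apply the ergodic theorem. The bound for $\Gamma$ is obtained in the same way.

(2) By \eqref{dd} we may replace $A_j(\theta_n)$ by $A_j(0)$, uniformly in $v$. Then use the ergodic theorem in the separable Banach space of continuous $L^2(\mu_1)$-valued functions on $\{|v|\le S\}$.

(3) Continuity follows by dominated convergence. As $\bX_{h-1}-\Psi_hZ_0$ is independent of $Z_0$, with $y=\Psi_h^Tv$ we have
\[
\Gamma(s,v)=\big(\varphi(s+y)-\varphi(s)\varphi(y)\big)\,\E\,e^{iv^T(\bX_{h-1}-\Psi_hZ_0)} .
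\]
The last factor is nonzero for small $v$. At $s=-y$ the first factor is $1-|\varphi(y)|^2$, which is positive for small $y\ne0$. Finally, $\Gamma(\cdot,v)$ is continuous and $\mu_1$ has full support.

(4) Since $\E Z=0$, $|\varphi'(s)|=|\E Z(e^{isZ}-1)|\le c\rho(s)^{1/2}$. Also $\varphi'$ is continuous and not identically zero, so $0<\|\varphi'\|<\infty$. By \eqref{dd} with $b=1$ and the ergodic theorem, componentwise in $L^2(\mu_1)$,
\[
\cov_n(A_j(\theta_n),\bX_{j+h-1})\stp\E[A_0(0)\bX_{h-1}]=-i\varphi'\,\Psi_h .
\]
Now use $|e^{iy}-1-iy|\le2|y|(1\wedge|y|)$. For $|v|\le\delta$, the error in linearizing $\Gamma_n$ has norm at most $|v|$ times the average of $c(W_j^{\kappa/2}+\ov{W^{\kappa/2}})W_j(1\wedge\delta W_j)$. This average converges a.s.\ to a constant $\omega(\delta)$, and $\omega(0+)=0$ because $\E W_0^{1+\kappa/2}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tI}]
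Put $\xi^{(n)}(s,t)=t\varphi(t)\varphi'(s)\Psi_h^T\sqrt n\,\theta_n$. For $\delta>0$ and $x\ge0$, parts (4) and (1) of Lemma~\ref{lG} give
\begin{align}
\big\|(\sqrt nD_n-\xi^{(n)})\1(|t|\le\delta\sqrt n)\big\|_\mu&\le K\,J(\delta\sqrt n)^{1/2}\big(\omega(K\delta)+o_\P(1)\big),\label{low}\\
n\|D_n\1(|t|>x)\|^2_\mu&\le O_\P(1)\int_{|t|>x}(n\wedge t^2)\,\nu(dt).\label{high}
\end{align}

(1) Take $x=\delta\sqrt n$. Since $J(\infty)<\infty$, both \eqref{high} and $\|\xi^{(n)}\1(|t|>x)\|_\mu$ are $o_\P(1)$. Letting $\delta\downarrow0$ in \eqref{low} gives $\|\sqrt nD_n-\xi^{(n)}\|_\mu\stp0$. Since $\sqrt n\theta_n\std-\bQ$ jointly with $\sqrt nC_n^Z$, Lemma~\ref{lexp} yields $\sqrt nC_n^{\wh Z}\std G_h+\xi_h$ in $L^2(\mu)$.

(2) By \eqref{low},
\[
\sqrt n\|D_n\|_\mu\ge J(\delta\sqrt n)^{1/2}\big(\|\varphi'\|_{\mu_1}|\Psi_h^T\sqrt n\theta_n|-K\omega(K\delta)-o_\P(1)\big).
\]
Given $\epsilon>0$, choose $K$ large and then $\delta\le1$ small. Since $\Psi_h^T\bQ\ne0$ a.s., there is $c>0$ with
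\begin{equation}\label{lb}
\liminf_{n\to\infty}\P\big(n\|D_n\|_\mu^2\ge cJ(\delta\sqrt n)\big)\ge1-\epsilon .
\end{equation}
Now $J(\delta\sqrt n)\to\infty$, while $\sqrt n\|C_n^{\wh Z}-D_n\|_\mu=O_\P(1)$ by Lemma~\ref{lexp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tII}]
We use standard facts on regular variation from \cite{BGT}. First we show that, for any fixed $\delta>0$,
\begin{equation}\label{dy}
n\,\nu(\delta r_n<|t|\le3\delta r_n)\to0\quad\Longrightarrow\quad n\int\big(1\wedge|t/r_n|^{2b}\big)\,\nu(dt)\to0 .
\end{equation}
The function $g(x)=\min\{n:r_n\ge x\}$ is regularly varying with index $\beta$, and $g(r_n)\sim n$. Since $r_{n+1}/r_n\to1$, the hypothesis gives $\nu(x<|t|\le2x)=o(1/g(x))$. Split the integral into the shells $2^kr_n<|t|\le2^{k+1}r_n$, $k\in\mathbb Z$. For fixed $k$, the contribution of a shell tends to $0$. If $2^kr_n$ exceeds a large constant, Potter's bounds show that the contribution is at most $c(1\wedge2^{2bk})2^{-k\beta+|k|\epsilon}$. This is summable in $k$ for small $\epsilon$, because $0<\beta<2b$. The remaining shells lie in a fixed bounded interval and, as $2b\ge\kappa$, contribute $O(nr_n^{-2b})=o(1)$. This proves \eqref{dy}.

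(1) By Lemma~\ref{lG}(1) and \eqref{dy} with $\delta=1$, $n\|D_n\|_\mu^2\stp0$. Apply Lemma~\ref{lexp}.

(2) Write $G^{(n)}=\sqrt nC_n^Z$ and $E_n=\sqrt nD_n$. For fixed $S$, Lemma~\ref{lG}(1) gives $\|E_n\1(|t|\le S)\|^2_\mu=O_\P(nr_n^{-2b})=o_\P(1)$. By tightness in $L^2(\mu)$, $\|G^{(n)}\1(|t|>S)\|_\mu$ is small in probability for large $S$, uniformly in $n$. Hence $\langle G^{(n)},E_n\rangle_\mu=o_\P(1+\|E_n\|_\mu)$, and by Lemma~\ref{lexp},
\[
n\Tr=\|G^{(n)}\|^2_\mu+\|E_n\|_\mu^2+o_\P\big(1+\|E_n\|_\mu^2\big).
\]
If $n\Tr\std\|G_h\|^2_\mu$, then $\|E_n\|_\mu$ is tight, and $\|G^{(n)}\|_\mu^2+\|E_n\|_\mu^2$ has the same limit law as $\|G^{(n)}\|_\mu^2$. Thus $\E[e^{-\|G^{(n)}\|_\mu^2}(1-e^{-\|E_n\|_\mu^2})]\to0$, which forces $\|E_n\|_\mu\stp0$.

Choose a closed ball $\mathcal B$ on which $\Psi_h^Tx\ne0$ and whose interior contains $-\bQ$ with positive probability. By Lemma~\ref{lG}(3) there are $\delta,c>0$ with $\|\Gamma(\cdot,ux)\|_{\mu_1}\ge2c$ for $x\in\mathcal B$ and $\delta\le|u|\le3\delta$. By Lemma~\ref{lG}(2), with probability bounded away from zero for large $n$,
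\[
\|E_n\|_\mu^2\ge c^2\,n\,\nu(\delta r_n<|t|\le3\delta r_n).
\]
So the right-hand side tends to $0$, and \eqref{dy} gives $n\bar\nu(r_n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trate}]
In both parts the normalization of $n\Tr$ tends to infinity. By Lemma~\ref{lexp} we may therefore replace $\Tr$ by $\|D_n\|_\mu^2$.

(1) Put $\nu_n(\cdot)=\nu(r_n\,\cdot)/\bar\nu(r_n)$. Then
\[
\|D_n\|^2_\mu/\bar\nu(r_n)=\int\|\Gamma_n(\cdot,ur_n\theta_n)\|_{\mu_1}^2\,\nu_n(du).
\]
By symmetry and regular variation, $\nu_n\to\frac\eta2|u|^{-1-\eta}du$ vaguely on $\R\setminus\{0\}$. By Karamata's theorem, the $\nu_n$-integral of $1\wedge|u|^{2b}$ over $|u|\notin[1/S,S]$ tends to $S^{-\eta}+\eta(2b-\eta)^{-1}S^{\eta-2b}$. So by Lemma~\ref{lG}(1) this range is negligible as $S\to\infty$. On $1/S\le|u|\le S$, Lemma~\ref{lG}(2) lets us replace $\Gamma_n$ by $\Gamma$. By continuity, the integrals of $\|\Gamma(\cdot,ux)\|_{\mu_1}^2$ over this range converge uniformly in $|x|\le K$. Hence $\|D_n\|_\mu^2/\bar\nu(r_n)=H_\eta(r_n\theta_n)+o_\P(1)$, and $H_\eta$ is continuous and even.

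(2) We have $x^2\bar\nu(x)\le\sum_{k\ge0}4^{-k}(J(2^{k+1}x)-J(2^kx))=o(J(x))$, by slow variation and Potter's bounds. So \eqref{high} with $x=\delta\sqrt n$ is $o_\P(J(\sqrt n))$. Moreover,
\[
\|\xi^{(n)}\1(|t|\le\delta\sqrt n)\|^2_\mu=J(\delta\sqrt n)\,\|\varphi'\|_{\mu_1}^2(\Psi_h^T\sqrt n\theta_n)^2,
\]
and $J(\delta\sqrt n)\sim J(\sqrt n)$. Divide \eqref{low} by $J(\sqrt n)^{1/2}$ and let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cstd}]
Here $J(\infty)=\pi^{-1}\int|\varphi|^2dt$. By Plancherel's theorem this is finite if and only if $Z$ has a square integrable density.

Put $Y=Z-Z'$ and $q(x)=\P(|Y|\le x)$. Since $|\varphi(t)|^2=\E\cos tY$ and $\tilde\mu_1(x)=|x|$, for $x>0$ we have
\[
\int(1-\cos tx)\,\nu(dt)=\E\big[\tfrac12|Y+x|+\tfrac12|Y-x|-|Y|\big]=\E(x-|Y|)_+\le xq(x).
\]
Also $1\wedge z^2\le c\int_0^1(1-\cos uz)\,du$, so $\int(1\wedge t^2x^2)\,\nu(dt)\le cxq(x)$. In the other direction, the Fej\'er kernel gives
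\[
J(y)\ge\frac1\pi\int(1-|t|/y)_+|\varphi(t)|^2dt=\frac y\pi\,\E\Big(\frac{\sin(yY/2)}{yY/2}\Big)^2\ge cy\,q(1/y).
\]
Since $J(y)\le\int(y^2\wedge t^2)\,\nu(dt)$, we conclude that
\begin{equation}\label{cmp}
J(y)\asymp\int(y^2\wedge t^2)\,\nu(dt)\asymp y\,q(1/y),\qquad y>0 .
\end{equation}

(1) The equivalence follows from Theorem~\ref{tI}. If $J(\infty)=\infty$, then $\lambda_n\asymp J(\sqrt n)\to\infty$. The upper bound follows from Lemma~\ref{lexp}, \eqref{high} with $x=0$, and \eqref{cmp}. The lower bound follows from Lemma~\ref{lexp} and \eqref{lb}, because $J(\delta\sqrt n)\ge c\delta\lambda_n$ for $\delta\le1$.

(2) By \eqref{cmp}, $\lambda_n\asymp n\int(1\wedge t^2/r_n^2)\,\nu(dt)$. The latter lies between $n\bar\nu(r_n)$ and the quantity on the right of \eqref{dy}, which gives the equivalence. For a square integrable density, $\lambda_n=O(n/r_n^2)=o(1)$.
\end{proof}

\section{Proof of Proposition~\ref{plog}}\label{aC}

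Let $s_k=\exp(3\cdot2^k)$ and
\[
\mu_1=N(0,1)+\sum_{k\ge1}k2^{-k}(\delta_{s_k}+\delta_{-s_k}).
\]
This measure has the stated properties. We modify the least squares estimator $\wh\phi$ only for $n=2^k$, so that $s_k=e^{3n}$. The estimator $-\theta$ has residuals $Z_j+\theta Z_{j-1}$. Uniformly in $\theta\in[-\wh\phi,-\wh\phi+1/n]$, and with $u=s_k\theta$,
\begin{equation}\label{ck}
C_n^{\wh Z}(s_k,1)=\frac1n\sum_{j=1}^n\omega_je^{iuZ_{j-1}}+o_\P(1),\qquad \omega_j=e^{is_kZ_j}\big(e^{iZ_{j+1}}-\varphi(1)\big).
\end{equation}
Here $|\omega_j|\le2$ and $n^{-1}\sum|\omega_j|^2\stp1-e^{-1}$, and $u$ ranges over an interval $I$ of length $e^{3n}/n$.

We choose $u$ by Sidon's Riesz product argument. Put
\[
g_j(u)=\operatorname{Re}(\omega_je^{iuZ_{j-1}}),\qquad R(u)=\prod_{j=1}^n\big(1+g_j(u)/2\big)\ge0 .
\]
The functions $R$ and $R\sum_jg_j$ are trigonometric sums with frequencies $\sum_j\epsilon_jZ_{j-1}$, where $\epsilon\in\{-2,\dots,2\}^n$. Their coefficients at $\epsilon=0$ are $1$ and $\frac14\sum|\omega_j|^2$ respectively. For each of them, the absolute values of the coefficients sum to at most $2n2^n$.

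For $\epsilon\ne0$ the frequency is normal with variance at least $1$. So, with probability at least $1-(5/6)^n$, all these frequencies have modulus at least $6^{-n}$. On this event the means of $R$ and $R\sum_jg_j$ over $I$ differ from their coefficients at $\epsilon=0$ by at most $4n^212^ne^{-3n}=o(1)$. Since $R\ge0$,
\[
\max_{u\in I}\frac1n\sum_jg_j(u)\ge\frac{1-e^{-1}}4-o_\P(1).
\]
Let $u$ be the smallest maximizer, and take $-u/s_k$ as the estimator. By \eqref{ck}, $|C_n^{\wh Z}(s_k,1)|\ge0.15$ with probability tending to one. The derivative of $C_n^{\wh Z}(s_k,t)$ in $t$ is bounded by $2n^{-1}\sum_j|\wh Z_{j+1}|$, which converges in probability to $2\E|Z|<2$. Hence, with probability tending to one, $|C_n^{\wh Z}(s_k,t)|\ge0.1$ for $|t-1|\le0.01$. On this event $n\Tr\ge cn\,k2^{-k}=ck\to\infty$. \qed

\end{document}
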